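# Preserved meromorphic two-forms of plane birational mappings: a sharp degree bound and a complete non-existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouamra, Boukraa, Hassani and Maillard introduced a three-parameter family of birational transformations of $CP_2$ and gave numerical evidence that its generic member preserves no meromorphic two-form. We determine all the complex parameters for which some iterate preserves such a form up to a constant. They make up a quadric cone, a plane cubic, finitely many lines and finitely many points. The cubic and the isolated points are new, and at some of these points the form has a line of zeros. The method applies to every birational transformation of degree $d$ with complexity $\lambda>1$. The polar divisor of a preserved two-form always has degree less than $30\sqrt{d-1}$. When $\lambda\ge 12$ its degree is at most $2\sqrt{d-1}$, which is sharp up to an additive constant. For quadratic transformations it is a cubic, unless the post-critical set contains one of two short cycles.

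**AMS classification scheme numbers:** 14E07, 32H50, 37F10

## 1. Introduction: existence versus non-existence of preserved two-forms

The existence and the non-existence of a preserved two-form are problems of very different kinds. Existence is checked by one substitution. Non-existence concerns forms of all degrees at once, so a search proves nothing unless one knows where it may stop.

Let $f$ be a birational transformation of $CP_2$ of degree $d$, and let $\lambda=\lim(\deg f^n)^{1/n}$ be its complexity. We call a non-zero meromorphic two-form $\omega$ *preserved* if $f^*\omega=\kappa\,\omega$ for a constant $\kappa$, the *multiplier*. This includes the "conformally preserved" forms of [1]. We write $\delta$ for the degree of the polar divisor of $\omega$, counted with multiplicities. The zero divisor then has degree $\delta-3$.

Bouamra, Boukraa, Hassani and Maillard [1] studied a family $K$ of quadratic transformations with parameters $(a,b,c)$. They found preserved two-forms on a few subvarieties. Their case for generic non-existence rested on a search up to bidegree $(18,18)$, on plots of the post-critical set, and on Jacobians at periodic points. This approach is continued in [2].

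Several rigorous results are now available. Diller, Jackson and Sommese [4] proved that, on an algebraically stable model with $\lambda>1$, a connected invariant curve has arithmetic genus at most one. In particular it has degree at most three if $f$ is stable on $CP_2$ itself. Cerveau and Déserti [5] studied invariant curves of generic quadratic maps, and Diller [7] described the quadratic maps that properly fix a cubic. Bedford and Kim [6] found the parameters with an invariant curve in the family of linear fractional recurrences. Diller and Lin [8] showed that, when $\lambda>1$, a birational change of variables removes the zeros of a preserved form.

These results do not bound $\delta$ in the given coordinates, because the required change of variables is not controlled. For the family $K$, stability fails on infinitely many subvarieties of the parameter space. Searches by discrete Darboux polynomials [9] meet the same difficulty.

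We prove three results.

* For every $f$ with $\lambda>1$ one has $\delta<30\sqrt{d-1}$. If $\lambda\ge12$ then $\delta\le2\sqrt{d-1}$, and this is sharp up to an additive constant (Theorem 1).
* If $d=2$ and $\lambda>1$, then $\delta\le6$, and $\delta=3$ outside two explicit configurations of the post-critical set (Theorem 2).
* Some iterate of $K$ preserves a two-form if and only if $(a,b,c)$ appears in Table 1 (Theorem 3). No assumption of genericity or on $\lambda$ is made.

The paper is organized as follows. Section 2 describes the zeros of a preserved form by divisor classes. Section 3 proves the general bound, Section 4 treats quadratic maps, and Section 5 treats the family $K$. The coefficient calculations are in two appendices.

## 2. Two-forms versus divisor classes

### 2.1. The Picard–Manin lattice

We use the formalism of [10, 11]. A "point" may be infinitely near; ordinary points are called *proper*. Let $\mathcal Z$ be the direct limit of the groups ${\rm Pic}(X)$ over all blow-ups $X$ of $CP_2$. For every smooth projective model $Y$ of the plane there is an orthogonal decomposition
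$$\mathcal Z={\rm Pic}(Y)\oplus\bigoplus_p\mathbb Z\,e_p,\qquad e_p^2=-1 .$$
Here $p$ runs over the points of $Y$, and $e_p$ is the class of the total transform of the exceptional curve $E_p$.

Let $\ell$ be the class of a line. The *degree* of a class $x$ is $x\cdot\ell$. We put $c_1(x)=-\mathcal K_X\cdot x$, where $\mathcal K_X$ is the canonical class of any model carrying $x$. Thus $c_1(\ell)=3$ and $c_1(e_p)=1$.

The map $f$ acts on $\mathcal Z$ by an isometry $f_*$ that preserves $c_1$ and nefness, and $\ell\cdot f_*\ell=d$. On any model, $f$ sends the points that are not base points of $f$ bijectively to those that are not base points of $f^{-1}$. For such a point $p$, it maps $E_p$ onto $E_{f(p)}$, and $f_*e_p=e_{f(p)}$.

We need four known facts.

**(F1)** [10, 11] If $\lambda>1$, the Hilbert completion of $\mathcal Z\otimes\mathbb R$ contains nef classes $\theta_\pm$ with
$$\theta_\pm^2=0,\qquad \theta_+\cdot\theta_-=1,\qquad f_*\theta_\pm=\lambda^{\pm1}\theta_\pm .$$
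The intersection form is negative definite on their orthogonal complement. A non-zero class fixed by an iterate of $f_*$ lies in that complement, so it has negative square.

**(F2)** [11] If $\lambda>1$, then $\lambda$ is at least Lehmer's number $1.17628\ldots$

**(F3)** [3] If $\lambda=1$, then $f$ preserves a fibration or is conjugate to an automorphism of finite order on the Picard group. In both cases $f_*$ fixes a non-zero nef class of $\mathcal Z$.

**(F4)** [8, Theorem A] If $\lambda>1$ and $f$ preserves $\omega$, there is a smooth projective model $Y$ on which $\omega$ has no zeros.

The next observation is standard (compare [8]).

**Lemma 1.** *If $\lambda>1$, a two-form preserved by an iterate of $f$ is unique up to a scalar, and it is preserved by $f$.*

*Proof.* The ratio $R$ of two such forms satisfies $R\circ f^n={\rm const}\cdot R$ for some $n\ge1$. If $R$ were not constant, the class of its fibres would be fixed by $f^n_*$ and have square zero, contrary to (F1). Apply this to $\omega$ and $f^*\omega$ for the last assertion. ∎

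### 2.2. The zeros of a preserved two-form

**Lemma 2.** *Suppose that $\lambda>1$ and that $f$ preserves $\omega$. There is a set $\mathcal E\subset\mathcal Z$ of pairwise orthogonal effective classes, with $e^2=-1$ and $c_1(e)=1$, that has the following properties. Put $D_e=e\cdot\ell\ge0$.*

1. *$f_*\mathcal E=\mathcal E$.*
2. *Only finitely many $D_e$ are non-zero. The zero divisor of $\omega$ in $CP_2$ is the sum of the plane images of the divisors representing the classes of $\mathcal E$. In particular $\delta=3+\sum D_e$.*
3. *The class $M=\ell+\sum D_e\,e$ is nef.*
4. *If $D_e>0$, then $e\cdot e_q\ge0$ for every point $q$ of $CP_2$.*

*Proof.* Take $Y$ as in (F4). Call a point $p$ of $Y$ *outer* if $\omega$ vanishes along $E_p$, and let $\mathcal E=\{e_p:\ p\text{ outer}\}$.

On a surface where $\omega$ has no zeros, blowing up a point of the polar curve creates none. A proper point off the polar curve is outer, and so is every point infinitely near to it. Hence every birational morphism $X\to Y$ factors as $X\to Y'\to Y$, where $\omega$ has no zeros on $Y'$ and $X\to Y'$ blows up only outer points. The zero divisor on $X$ is the sum of the total transforms of their exceptional curves.

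Apply this to the minimal resolution $\pi_1,\pi_2:X\to Y$ of $f$. If a base point were outer, $\pi_1$ would contract a $(-1)$-curve along which $\pi_1^*\omega$ vanishes. Now $\pi_2^*\omega=\kappa\,\pi_1^*\omega$, and $\omega$ has no zeros on $Y$. So $\pi_2$ would contract the same curve, contradicting minimality. Thus no base point of $f$, and likewise of $f^{-1}$, is outer. Since $f$ preserves orders of vanishing, it permutes the outer points. This proves 1.

Next let $X$ dominate both $Y$ and $CP_2$. The description of the zero divisor on $X$ gives 2. The class $M$ is obtained by pushing $\ell$ down to $Y'$ and pulling it back, which gives 3.

For 4, enlarge $X$ so that it carries $e_q$. By Riemann–Roch,
$$h^0(e_q-e)+h^0(\mathcal K_X+e-e_q)\ \ge\ -e\cdot e_q .$$
The first term vanishes because $e_q-e$ has negative degree. The second vanishes because $\mathcal K_X+e$ pushes down to $\mathcal K_Y$, which is not effective. ∎

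## 3. Degree of the two-form versus degree of the mapping

**Theorem 1.** *Let $f$ have degree $d$ and complexity $\lambda>1$, and put $h=(\lambda+\lambda^{-1})/2$. Every two-form preserved by an iterate of $f$ satisfies*
$$\delta\ \le\ \frac{2\sqrt h+4/3}{\sqrt{h-1}}\,\sqrt{d-1}\ <\ 30\sqrt{d-1}. \tag{1}$$
*If $\lambda\ge12$, then*
$$\delta\ \le\ 2\sqrt{d-1}. \tag{2}$$
*For each integer $n\ge2$ there are examples with $\lambda=n$, with $d$ arbitrarily large, and with $\delta\ge2\sqrt d-(n-2)$.*

### 3.1. An alternative for nef classes

The following lemma is an adjunction argument of classical type.

**Lemma 3.** *Let $M\in\mathcal Z$ be nef, with $M^2>0$ and $c_1(M)>3\sqrt{M^2}$. There is a nef class $\Phi\in\mathcal Z$ with $\Phi^2=0$ and $c_1(\Phi)=2$ such that $m=M\cdot\Phi$ satisfies*
$$0<m<\tfrac23\sqrt{M^2},\qquad c_1(M)\le \frac{M^2}{m}+2m .$$

*Proof.* Fix $t=3/\sqrt{M^2}$ and a model $X$ carrying $M$. Then $(\mathcal K_X+tM)\cdot M<0$, so $\mathcal K_X+tM$ is not nef. By Mori's cone theorem for surfaces [12, Chapter 1], it is negative on a $(-1)$-curve, or $X$ is a $CP_1$-bundle and it is negative on a fibre, or $X=CP_2$.

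In the first case the curve has intersection $m_1<1/t$ with $M$. Contract it. The image of $M$ is nef, its $c_1$ has increased by $m_1$, and its square by $m_1^2$. Since $tm_1^2\le m_1$, the inequality $c_1(M)>tM^2$ persists. We repeat until one of the other two cases occurs, and call the final image $M'$. Then $M=M'-\sum m_ie_i$, where the $e_i$ are the contracted classes.

On $CP_2$, the class $M'$ would have degree less than $3/t=\sqrt{M^2}$, although $M'^2\ge M^2$. So we end on a Hirzebruch surface, with fibre class $\Phi$ and $m=M\cdot\Phi<2/t$. The Hodge index theorem gives $m>0$.

On this surface $m\mathcal K+2M'$ is orthogonal to $\Phi$, so it has square zero. Since $\mathcal K^2=8$, this means $c_1(M')=M'^2/m+2m$. Each $\Phi-e_i$ is effective, so $0\le m_i\le m$. Therefore
$$c_1(M)=\frac{M^2}{m}+2m+\sum_i m_i\Big(\frac{m_i}{m}-1\Big)\le\frac{M^2}{m}+2m .\qquad∎$$

### 3.2. Proof of the bounds

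As in [11], we measure how far $f_*$ moves a class. Let $A$ and $B$ have non-negative square and positive degree. We claim that
$$A\cdot f_*A\ge hA^2,\qquad A\cdot f_*B+B\cdot f_*A\ge(h-1)\,A\cdot B. \tag{3}$$

Write $A=x\theta_++y\theta_-+u$ and $B=x'\theta_++y'\theta_-+u'$, with $u,u'$ orthogonal to $\theta_\pm$, and put $|u|^2=-u^2$. The four coefficients are non-negative, $|u|^2\le2xy$ and $|u'|^2\le2x'y'$. The first inequality follows from $A\cdot f_*A\ge2hxy-|u|^2$.

For the second, put $\mu=xy'+x'y$, so that $|u||u'|\le\mu$. Its left side is at least $2h\mu-2\mu$, while $A\cdot B\le2\mu$. This proves (3).

By Lemma 1, $f$ itself preserves $\omega$. The class $M$ of Lemma 2 is orthogonal to $\mathcal E$, and
$$c_1(M)=\delta,\qquad M^2=1+\sum D_e^2 .$$
The invariance of $\mathcal E$ and the Cauchy–Schwarz inequality give
$$M\cdot f_*M=M\cdot f_*\ell=d+\sum_eD_e\,D_{f_*^{-1}e}\le d+M^2-1 .$$
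Together with (3), this yields
$$d-1\ \ge\ M\cdot f_*M-M^2\ \ge\ (h-1)M^2. \tag{4}$$

Suppose first that $\delta\le3\sqrt{M^2}$. Then $\delta^2\le9(d-1)/(h-1)$. This implies the first inequality of (1). It also implies (2), because $\lambda\ge12$ gives $h>6$.

Otherwise take $\Phi$ and $m$ from Lemma 3, and put $r=M^2/(2m)$. The lemma gives
$$\delta\le2(r+m),\qquad m<\tfrac89\,r .$$
The class $M_0=M-r\Phi$ has square zero and $M_0\cdot\Phi=m>0$, so it has positive degree.

Moreover $\Phi\cdot f_*\Phi\ge1$. If not, the Hodge index theorem would make $f_*\Phi$ proportional to $\Phi$. The two classes would be equal because $c_1$ is invariant, contrary to (F1).

Expand $M=M_0+r\Phi$ in the first inequality of (4), and apply (3). We obtain
$$d-1\ \ge\ r^2+(h-1)rm-M^2=r^2+(h-3)rm. \tag{5}$$
If $h>6$, the right side exceeds $(r+m)^2\ge\delta^2/4$. This proves (2).

In general, (4) and (5) give
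$$r^2\le d-1+M^2\le\frac{h(d-1)}{h-1},\qquad m^2\le\frac49\,\frac{d-1}{h-1},$$
which proves the first inequality of (1). Its coefficient decreases with $h$. By (F2) we have $h>1.0132$, so the coefficient is less than $30$.

### 3.3. Sharpness

The Hénon map $(x,y)\mapsto(x^n-y,x)$ has complexity $n$ and preserves $dx\wedge dy$. For $k\ge2$, make the birational substitution $y=(x^kz+1)/(z+x^k)$. With $Q=z+x^k$ and $N=x^nQ-x^kz-1$, the map and the form become
$$(x,z)\mapsto\Big(\frac NQ,\ \frac{Q^k-xN^k}{xQ^k-N^k}\Big),\qquad \omega=\frac{x^{2k}-1}{(z+x^k)^2}\,dx\wedge dz .$$
Thus $\delta=2k+3$. Reducing to a common denominator gives $d\le(k+1)(k+n)$. Hence
$$2\sqrt d\le2k+n+1=\delta+n-2 .$$
By (1), $d\to\infty$ as $k\to\infty$. This completes the proof of Theorem 1. ∎

**Remark 1.** The case $n=12$ shows that (2) is attained up to the additive constant $10$. The case $n=2$ shows that (2) needs some lower bound on $\lambda$.

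## 4. Quadratic mappings: cycles in the post-critical set

Let $d=2$. The base points $p_0,p_1,p_2$ of $f$ and $q_0,q_1,q_2$ of $f^{-1}$, proper or not, can be numbered so that
$$f_*\ell=2\ell-e_{q_0}-e_{q_1}-e_{q_2},\qquad f_*(\ell-e_{p_i})=\ell-e_{q_i}. \tag{6}$$
The forward orbits of the $q_i$ form the post-critical set.

Extend $p\mapsto f(p)$ to a permutation of all points by sending $p_i$ to $q_i$. A *critical cycle* is a finite orbit $\gamma$ of this permutation that contains some $p_i$. It has *type* $(r,N)$ if it has $N$ points, of which $r$ are among the $p_i$. Put $v_\gamma=r\ell-\sum_{p\in\gamma}e_p$. For distinct cycles,
$$v_\gamma^2=r^2-N,\qquad v_\gamma\cdot v_{\gamma'}=rr',\qquad c_1(v_\gamma)=3r-N .$$

The next lemma is a convenient form of the known dependence of $\lambda$ on the orbit data [7, 13].

**Lemma 4.** *The classes fixed by $f_*$ are generated by the $v_\gamma$ and by the sums of the $e_p$ over the other finite orbits. Moreover*
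$$\lambda>1\iff\sum_\gamma \frac{r_\gamma^2}{N_\gamma}<1. \tag{7}$$

*Proof.* By (6), the class $D\ell-\sum m_pe_p$ is fixed exactly when $D=m_{p_0}+m_{p_1}+m_{p_2}$ and $m_p$ is constant along the orbits of the permutation. Since only finitely many $m_p$ are non-zero, the first assertion follows.

By (F1) and (F3), $\lambda>1$ if and only if the span of the $v_\gamma$ is negative definite. We have
$$\Big(\sum m_\gamma v_\gamma\Big)^2=\Big(\sum r_\gamma m_\gamma\Big)^2-\sum N_\gamma m_\gamma^2 ,$$
so (7) follows from the Cauchy–Schwarz inequality. ∎

**Theorem 2.** *Let $f$ be quadratic with $\lambda>1$, and let $\omega$ be preserved by an iterate. Then $\delta\le6$. More precisely:*

1. *If there is no critical cycle of type $(1,2)$ or $(2,5)$, then $\omega$ has no zeros.*
2. *If there is one of type $(2,5)$, the zero divisor is empty or a conic.*
3. *If there is one of type $(1,2)$ and none of type $(1,3)$, the zero divisor is empty or is the line through the two points of the cycle.*
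4. *If both types $(1,2)$ and $(1,3)$ occur, the zero divisor is at most the sum of that line and a conic.*

*Proof.* Let $e\in\mathcal E$ have positive degree.

*Step 1: the orbit of $e$ is finite.* The classes $f_*^ne$, $n\in\mathbb Z$, have bounded degree and square $-1$, so their Hilbert norms are bounded. Since $\theta_\pm\cdot f_*^ne=\lambda^{\mp n}\,\theta_\pm\cdot e$, they are all orthogonal to $\theta_\pm$.

Suppose that a class of degree zero follows a class of positive degree in this orbit. It has square $-1$ and $c_1=1$, so it is some $e_q$. Its preimage has positive degree, so $q$ is some $q_i$. But (6) gives
$$\theta_+\cdot(\ell-e_{q_i})=\lambda^{-1}\,\theta_+\cdot(\ell-e_{p_i})<\theta_+\cdot\ell .$$
Hence $\theta_+\cdot e_{q_i}>0$, a contradiction. So the orbit stays among the finitely many classes of $\mathcal E$ of positive degree.

*Step 2: there is a short cycle.* Call $x\in\mathcal Z$ *exceptional* if $x^2=-1$, $c_1(x)=1$ and $x\cdot\theta_\pm=0$. By negative definiteness, two distinct exceptional classes have a product of modulus less than $1$. The product is an integer, so they are orthogonal.

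Let $S$ be the sum of the orbit of $e$. If $p$ lies on a finite non-critical orbit, then $e_p$ is exceptional, so $S\cdot e_p=0$. By Lemma 4 and part 4 of Lemma 2, $S=\sum m_\gamma v_\gamma$ with $m_\gamma\ge0$. Also
$$0<c_1(S)=\sum m_\gamma(3r_\gamma-N_\gamma).$$
By (7), some cycle therefore satisfies $r^2<N<3r$. Its type is $(1,2)$ or $(2,5)$, and (7) allows only one such cycle. Its class $v$ is exceptional and fixed. Hence $e=v$ or $S\cdot v=0$.

*Step 3: the case $S\cdot v=0$.* Let $m$ be the coefficient of $v$ in $S$.

Suppose that $v$ has type $(2,5)$. There is at most one other cycle, of type $(1,N)$ with $N\ge6$. Let $m'$ be its coefficient, taken to be zero if it is absent. Then $m=2m'$ and $c_1(S)=(5-N)m'\le0$, which is impossible.

Suppose that $v$ has type $(1,2)$. With sums over the other cycles,
$$m=\sum r_\gamma m_\gamma,\qquad c_1(S)=\sum m_\gamma(4r_\gamma-N_\gamma).$$
By (7), one of these cycles satisfies $2r^2<N<4r$, so it has type $(1,3)$. Let $v'$ be its class and $m'$ its coefficient. The class $v+v'$ is exceptional and fixed, so $e=v+v'$ or $S\cdot v'=0$.

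A third cycle, if present, has type $(1,N)$ with $N\ge7$; let $m''$ be its coefficient. The equations $S\cdot v=S\cdot v'=0$ give $m'=2m''$ and $c_1(S)=(6-N)m''\le0$, which is impossible.

Thus $e$ is $v$ or $v+v'$. Part 2 of Lemma 2 gives the theorem. ∎

## 5. All the preserved two-forms in the family of [1]

### 5.1. The mapping and the list

Let $w=(a,b,c)\in\mathbb C^3$, with $\xi=a+b+c-1\ne0$. In homogeneous coordinates, with $s=z_0+z_1+z_2$, the mapping of [1, Section 4] is $K=C\circ H$, where
$$H(z)=(z_1z_2,\ z_0z_2,\ z_0z_1),\qquad C(z)=s\,w-z,\qquad \xi\,C^{-1}(z)=s\,w-\xi z .$$
In the variables $u=z_1/z_0$ and $v=z_2/z_0$ it reads
$$K(u,v)=\Big(\frac{b\,uv+(b-1)v+b\,u}{(a-1)uv+a(u+v)},\ \frac{c\,uv+c\,v+(c-1)u}{(a-1)uv+a(u+v)}\Big).$$
Permuting $a,b,c$ conjugates $K$ by a permutation of the coordinates.

**Theorem 3.** *The following are equivalent:*

1. *some iterate of $K$ preserves a meromorphic two-form;*
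2. *$K$ preserves a meromorphic two-form;*
3. *up to permutation, $(a,b,c)$ satisfies one of the conditions of Table 1.*

| Row | Condition | Multiplier |
|---|---|---|
| 1 | $ab+bc+ca=0$ | $-1$ |
| 2 | $b=c$, $\ \xi=1$ | $1$ |
| 3 | $a^2=b^2=c^2$ | $\xi$ |
| 4 | $b=c$, $\ a=e^{\pm i\pi/3}(1-b)$ | $e^{\mp2i\pi/3}\xi$ |
| 5 | $a=0$, $\ b^2=c^2$ | $-\xi$ |
| 6 | $\xi=1$, $\ 3abc=4(ab+bc+ca-1)$ | $-1$ |
| 7 | $b=c=\frac13(1+\kappa)(1+\rho)$, $\ a=b-\kappa-\rho$, where $\kappa^2=-1$ and $2\rho^2+(\kappa-1)\rho=2\kappa$ | $\kappa$ |
| 8 | $2\xi^2+\xi+2=0$, and $\frac a{\xi+1},\frac b{\xi+1},\frac c{\xi+1}$ are the three roots of $54t^3-54t^2-27t+28$ | $\xi$ |
| 9 | $b=c$, $\ a=\frac{(1-b)^2}{1-2b}$, $\ b=\kappa(2b-1)(3b-2)$, where $\kappa^2=-1$ | $\kappa$ |
| 10 | $(a,b,c)=(2,1,-1)$ | $1$ |

**Table 1.** The parameters with a preserved two-form, and the multiplier of one such form.

The forms of rows 1–3 were found in [1]. The equation of row 4 and the factor $a$ appear in Appendix G of [1], among necessary conditions for a particular ansatz.

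### 5.2. Proof of Theorem 3

Here the $p_i$ are the coordinate points, which we identify with the basis vectors, and $q_i=w-p_i$. All six points are proper.

Suppose that $q_i$ is not a base point of $K$. If it lies on the coordinate triangle, its image is not proper. So $K(q_i)=p_j$ holds exactly when the three products of corresponding coordinates of $w-p_i$ and $w-\xi p_j$ are equal and non-zero. In particular,
$$K(q_0)=p_0\iff(a-1)(1-b-c)=b^2=c^2\ne0, \tag{8}$$
$$K(q_0)=p_1\iff a(a-1)=b(1-a-c)=c^2\ne0. \tag{9}$$

The appendices establish two statements.

**(A)** $K$ preserves a form without zeros exactly in rows 1–8.

**(B)** $K$ preserves a form in rows 9 and 10. If $K$ has a cycle of type $(1,2)$ and preserves a form whose zero divisor is the line $L$ through that cycle, then $w$ is in the table.

These give $3\Rightarrow2$, and $2\Rightarrow1$ is trivial. From now on, assume that no permutation of $w$ is in the table.

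*Step 1. If all three $p_i$ lie on critical cycles, these cycles have at least $10$ points in total. They have at least $11$ if one of them has type $(1,2)$.*

Blowing up the $N$ points of the cycles turns $K$ into an automorphism of a surface $X$ [7, Section 2.1]. Riemann–Roch gives $h^0(-\mathcal K_X)\ge10-N$. If $N\le9$, the automorphism has an eigenvector in this space of bivector fields. Its inverse is a preserved two-form without zeros, contrary to (A).

If $v_\gamma$ is the class of a cycle of type $(1,2)$, its unique effective divisor is invariant, and $h^0(-\mathcal K_X+v_\gamma)\ge11-N$. For $N\le10$ we obtain in the same way a preserved form whose zero divisor is empty or $L$. This contradicts (A) or (B).

*Step 2. There is no cycle of type $(1,1)$, and none of type $(2,N)$ with $N\le5$.*

The equality $q_0=p_0$ gives $b=c=0$, which is in row 1.

A cycle of type $(2,N)$ consists of a segment from $q_i$ to $p_j$ and a segment from $q_j$ to $p_i$, with $i\ne j$. If $N\le5$, one segment has at most two points. So we may assume that $K(q_0)=p_1$ or $q_0=p_1$.

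In the first case, (9) gives
$$\frac1a+\frac1b=\frac{(a-1)+(1-a-c)}{c^2}=-\frac1c ,$$
which is row 1.

In the second case $w=(1,b,0)$, and $b\ne1$ by row 5. The point $q_1=(1,b-1,0)$ lies on the contracted line $z_2=0$, so $K(q_1)$ is infinitely near to $q_2$. Its later images stay infinitely near to those of $q_2$ until the orbit of $q_2$ meets a base point. The segment from $q_1$ has at most four points and ends at the proper point $p_0$. Hence the segment from $q_2$ has at most two points, and it must end at $p_2$. The cycles then have at most seven points in total, contrary to Step 1.

*Step 3. A cycle of type $(1,2)$ is not accompanied by another of type $(1,2)$ or $(1,3)$.*

By (8), two cycles of type $(1,2)$ give row 3. Suppose then that (8) holds and that $p_1$ lies on a cycle of type $(1,3)$.

If $c=b$, symmetry puts $p_2$ on such a cycle too. This gives eight points, contrary to Step 1.

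If $c=-b$, then $a=1+b^2$ and $\xi=b^2$. Rows 5 and 10 exclude $b^4=1$. Hence $w-p_1$ and $w-\xi p_1$ are distinct points off the triangle. Their images $z'$ and $z''$ under $H$ are distinct points of the line $az_0=cz_2$. The cycle condition $K(q_1)=K^{-1}(p_1)$ says that $C(z')=z''$ in $CP_2$. The formula for $C$ then puts $w$ on that line. So $a^2=c^2$, which is row 3.

*Step 4. Conclusion.*

We first check that $\lambda>1$. Suppose instead that $\sum r^2/N\ge1$.

If there is no cycle of type $(1,2)$, Step 2 gives $N\ge3r$ for every cycle with $r\le2$. The inequality then forces all three $p_i$ to lie on cycles with at most nine points in total.

If there is a cycle of type $(1,2)$, the others contribute at least $1/2$. By Steps 2 and 3, they are two cycles of type $(1,4)$, or one of type $(2,N)$ with $N\le8$. This gives at most ten points in total.

Both cases contradict Step 1, so $\lambda>1$ by (7).

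If an iterate of $K$ preserved a form, $K$ would preserve it by Lemma 1. By Theorem 2 and Steps 2 and 3, its zero divisor would be empty or $L$. This contradicts (A) or (B). ∎

### 5.3. The involutive case $\xi=1$

This is the two-parameter family on which [1] concentrates.

**Corollary.** *Let $a+b+c=2$. A preserved two-form exists exactly on:*

* *the three lines $a=b$, $b=c$, $c=a$ and the conic $ab+bc+ca=0$, found in [1];*
* *the cubic $3abc=4(ab+bc+ca-1)$;*
* *the six permutations of $(2,1,-1)$.*

For example, at the point $(\sqrt2,-\sqrt2,2)$ of the cubic, $K$ changes the sign of
$$\frac{du\wedge dv}{(2+\sqrt2)(u^2+v^2)+(2-\sqrt2)\,u(1+v^2)+v(1+u^2)+8uv}.$$

**Remark 2.** The cubic meets the line $a=b$ where $(a-1)(3a^2-6a+2)=0$. At these points there are preserved forms with multipliers $1$ and $-1$, so the square of their ratio is a first integral. This explains the integrable values $a=b=1\pm1/\sqrt3$ listed in Appendix F of [1].

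**Remark 3.** At $(2,1,-1)$, the point $q_1=(2,0,-1)$ lies on the line that is contracted to $q_1$. Its orbit therefore never reaches a base point. The point $p_2$ is on no cycle with one or two points, because $a^2\ne b^2$. So $\lambda>1$ by (7).

By Lemma 1 and Appendix B, the only preserved form vanishes on $u+v=0$. The exception in Theorem 2 thus occurs. It also follows that the ansatz of [1], namely $du\wedge dv$ divided by a polynomial, misses this form in every degree.

## 6. Conclusion

The generic non-existence proposed in [1] holds, and Table 1 gives its exact range of validity. The parameters with a preserved two-form make up an algebraic set. The infinitely many subvarieties of reduced complexity add only finitely many points, those of rows 9 and 10, to the solutions with a cubic polar curve.

For an arbitrary birational transformation with $\lambda>1$, Theorem 1 makes a search up to polar degree $30\sqrt{d-1}$ conclusive for all iterates at once. The order $\sqrt d$ and the constant $2$ in (2) are optimal. We do not claim that the constant $30$, the threshold $12$, or the bound $6$ of Theorem 2 is optimal.

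## Appendix A: two-forms without zeros

### The linear system

A form without zeros is $\Omega/F$, where $F$ is a cubic and
$$\Omega=z_0\,dz_1\wedge dz_2+z_1\,dz_2\wedge dz_0+z_2\,dz_0\wedge dz_1 .$$
As in [6], we solve for the coefficients of $F$. Since $K^*\Omega=\xi z_0z_1z_2\,\Omega$, the form is preserved with multiplier $\kappa$ exactly when
$$F\circ C=\rho\,\hat F,\qquad\text{where}\quad \hat F=\frac{F\circ H}{z_0z_1z_2},\quad\rho=\frac\xi\kappa . \tag{A0}$$
In particular $F$ vanishes at the $p_i$.

For $w\ne0$, row 3 has the solution $F=(cz_1-bz_2)(az_2-cz_0)(bz_0-az_1)$ with $\rho=1$. Row 5 has the solution $F=z_0(cz_1-bz_2)^2$ with $\rho=-1$. The point $w=0$ belongs to row 1.

Let $j=e^{2i\pi/3}$. Define new coordinates and parameters by
$$3z_k=s+j^kX+j^{-k}Y,\qquad 3w_k=\xi+1+j^kU+j^{-k}V\qquad(k=0,1,2).$$
Then $C(s,X,Y)=(\xi s,\ Us-X,\ Vs-Y)$ and $3H=(Q_0,Q_1,Q_2)$, where
$$Q_0=s^2-XY,\qquad Q_1=Y^2-sX,\qquad Q_2=X^2-sY .$$
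We also have
$$3(ab+bc+ca)=(\xi+1)^2-UV,\qquad 27abc=(\xi+1)^3+U^3+V^3-3(\xi+1)UV .$$
If $U^3=V^3$, a permutation of the parameters makes $U=V$. This means $b=c$ and $U=a-b$.

A cubic through the $p_i$ is uniquely of the form
$$F=A\,sQ_0+P\,sQ_1+P'XQ_0+R\,sQ_2+R'YQ_0+\beta XQ_2+\beta'YQ_1 .$$
Since $H\circ H=z_0z_1z_2\cdot{\rm id}$, passing to $\hat F$ exchanges the primed and unprimed coefficients. The terms of (A0) free of $s$ give
$$P'=-\rho P,\qquad R'=-\rho R,\qquad\beta=-\rho\beta',\qquad\beta'=-\rho\beta .$$
Put $m=A+\beta+\beta'$. Then $F=F_3+sF_2+s^2F_1+As^3$, and similarly for $\hat F$, with
$$F_3=\beta X^3+\rho PX^2Y+\rho RXY^2+\beta'Y^3,\qquad F_1=-\hat F_1=-(1+\rho)(PX+RY),$$
$$F_2=RX^2-mXY+PY^2,\qquad \hat F_2=-\rho RX^2-mXY-\rho PY^2 .$$

Let $D=U\partial_X+V\partial_Y$. The coefficients of $s$, $s^2$ and $s^3$ in (A0), the last two simplified by the first, are
$$DF_3=\rho(\hat F_2-\kappa F_2),\qquad D(\hat F_2+\kappa F_2)=2(1-\rho\kappa^2)F_1,$$
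$$(\hat F_2+2\kappa F_2+3\rho\kappa^2F_1)(U,V)=3(1-\rho^2\kappa^3)A .$$
With $\tau=\rho+\kappa$, they read
$$VP+\tau R=3\beta'U,\qquad UR+\tau P=3\beta V, \tag{A1}$$
$$2(UP+VR)=(\kappa-1)m, \tag{A2}$$
$$\begin{aligned}(\kappa-\rho)UR+(1+\rho)(1-\rho\kappa^2)P&=\tfrac12(1+\kappa)mV,\\ (\kappa-\rho)VP+(1+\rho)(1-\rho\kappa^2)R&=\tfrac12(1+\kappa)mU,\end{aligned} \tag{A3}$$
$$(2\kappa-\rho)T-(1+2\kappa)mUV-\tfrac32\rho\kappa^2(1+\rho)(\kappa-1)m=3(1-\rho^2\kappa^3)A. \tag{A4}$$
Here $T=U^2R+V^2P$. By (A1) and (A2), $T=3(\beta+\beta')UV-\frac12\tau(\kappa-1)m$.

We may assume $(U,V)\ne(0,0)$, since $a=b=c$ is in row 3. Either $\beta=\beta'=0$, or $\beta\ne0$ and $\rho=\pm1$.

### Case 1: $\beta=\beta'=0$

If $P=R=0$, then $m\ne0$, and (A2) and (A3) force $U=V=0$. So $(P,R)\neq(0,0)$, and (A1) gives $UV=\tau^2$.

Put $\varphi=1+\rho+\rho^2$ and
$$E=(\kappa^2-1)\rho^2-\kappa(\kappa+1)\rho-2(\kappa^2-\kappa+1).$$
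Equations (A3) and (A4) become
$$(1+\kappa)\,[2(1-\kappa)\varphi P-mV]=(1+\kappa)\,[2(1-\kappa)\varphi R-mU]=(1+\kappa)\,mE=0 .$$

*Suppose $\kappa=-1$.* Then $\tau=-(\xi+1)$, and the system is solvable exactly when $UV=(\xi+1)^2$. This is row 1.

*Suppose $\kappa\ne-1$ and $m=0$.* Equations (A1) and (A2) give $V^2=\tau U$ and $U^2=\tau V$. So we may take $U=V=\tau$ and $R=-P$. The remaining condition is $(1-\kappa)\varphi=0$. The value $\kappa=1$ leads to row 1. If $\varphi=0$, eliminating $\kappa$ from $a-b=\rho+\kappa$ and $a+2b=1+\rho\kappa$ gives $a=(1+\rho)(1-b)$. This is row 4, and all the equations hold there.

*Suppose $\kappa\ne-1$ and $m\ne0$.* Now $m(V,U)=2(1-\kappa)\varphi\,(P,R)$, so $\kappa\ne1$. By (A1) we may take $U=V=-\tau$ and $P=R$. The remaining conditions are $E=0$ and, from (A2),
$$E':=2\tau^2+(\kappa-1)^2\varphi=0 .$$
One has
$$(\kappa+1)E+\kappa E'=(\kappa^2+1)\,[(2\kappa-1)\rho^2+\kappa-2].$$
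If $\kappa^2=-1$, the two conditions coincide and give row 7. A solution there is $P=R=1$, $m=4\tau/(1-\kappa)$.

Otherwise $(2\kappa-1)\rho^2=2-\kappa$, and $E=0$ becomes
$$(\kappa+1)(2\kappa-1)\rho=-(5\kappa^2-8\kappa+5).$$
Squaring gives $27(\kappa-1)^2(\kappa^2-\kappa+1)=0$. So $\kappa^2=\kappa-1$ and $\rho=1/\kappa$. Then $\xi=1$, and we are in row 2.

### Case 2: $\rho=-1$, $\beta'=\beta\ne0$

Here $\tau=\kappa-1=-(\xi+1)$.

*Suppose $\kappa\ne-1$.* Equation (A3) reads $2UR=mV$ and $2VP=mU$. Together with (A1), this forces $mUV\ne0$. Equations (A2) and (A1) then give
$$U^3+V^3=\tau UV,\qquad \tau(U^3-V^3)=0 .$$
If $\tau=0$, then $a+b+c=abc=0$. If $\tau\ne0$, we may take $U=V=\tau/2$, so that $a=0$ and $b=c$. Both possibilities lie in row 5.

*Suppose $\kappa=-1$.* Then $\xi=1$, and (A3) is empty. We may assume $UV\ne4$, since $UV=4$ is row 1. Equations (A1) and (A2) are equivalent to
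$$(UV-4)\,(P,\ R,\ m)=3\beta\,\big(U^2+2V,\ \ V^2+2U,\ \ -U^3-V^3-4UV\big).$$
Equation (A4) reads $m(UV-4)=6\beta(UV-2)$. So the system is solvable exactly when $U^3+V^3+6UV=4$. This is row 6.

### Case 3: $\rho=1$, $\beta'=-\beta\ne0$

Here $\kappa=\xi$ and $\tau=\xi+1$.

*Suppose $\kappa=1$.* Equation (A3) gives $m=0$, and (A4) then holds. The determinant of (A1) and (A2) in the unknowns $P,R,\beta$ is a non-zero multiple of $U^3-V^3$. This gives row 2. A solution for $U=V$ is $P=-R=3U$, $\beta=2-U$.

*Suppose $\kappa\ne1$.* Put $m=2(\kappa-1)n$. Equation (A3) becomes
$$UR=\tau(2P+nV),\qquad VP=\tau(2R+nU).$$
By (A1), $\tau\ne0$, $R=-xU$ and $P=-yV$, where $x=n/3+\beta/\tau$ and $y=n/3-\beta/\tau$. Thus (A1)–(A3) reduce to
$$(2U^2+3\tau V)\,x=\tau V y,\qquad(2V^2+3\tau U)\,y=\tau U x,\qquad n\,[2UV+3(\kappa-1)^2]=0 .$$

If $n=0$, then $y=-x\ne0$, and we may take $U=V=-2\tau$. This means $-a=b=c$, which is in row 3.

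If $n\ne0$, then $UV=-\frac32(\kappa-1)^2$, and (A4) reduces to $2\kappa^2+\kappa+2=0$. Hence $UV=\frac52\tau^2$. The two equations in $x,y$ have a non-zero solution exactly when $U^3+V^3=-\frac{15}2\tau^3$. Equivalently,
$$ab+bc+ca=-\tfrac12\tau^2,\qquad 27abc=-14\tau^3 .$$
This is row 8, and any such solution $(x,y)$ satisfies the whole system. Statement (A) is proved.

## Appendix B: two-forms vanishing on a line

After a permutation we may assume (8). Put
$$x=\frac{z_1-z_2}{z_1+z_2},\qquad y=x\circ K^{-1}=\frac{\xi(z_1-z_2)-(b-c)s}{(b+c)s-\xi(z_1+z_2)} .$$
The map $(x,y)$ to $CP_1\times CP_1$ blows up $p_0$ and $q_0$ and contracts $L$. In these variables $K(x,y)=(x',x)$, with $x'$ given below.

Let $\omega$ be preserved, with zero divisor $L$. The mapping $K$ sends the line $z_0=0$ onto $E_{q_0}$, and $E_{q_0}$ onto $E_{p_0}$. So $\omega$ vanishes on neither exceptional curve. Hence $\omega=dx\wedge dy/G$ with $G$ of bidegree at most $(2,2)$, and the polar curve avoids the image point of $L$.

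### The case $c=b$

Here $a=(1-b)^2/(1-2b)$ and $\xi=b(2-3b)/(1-2b)$. Substitution gives
$$x'=\mu\,\frac{x+\epsilon y}{1+\epsilon xy},\qquad\mu=\frac1{2b-1},\qquad\epsilon=\frac b{2-3b}.$$
The line $L$ goes to the fixed point $(0,0)$, so $G(0,0)\ne0$. The multiplier is the Jacobian at that point:
$$\kappa=-\mu\epsilon=\frac{b}{(2b-1)(3b-2)} .$$
The form is preserved exactly when
$$(1+\epsilon xy)^2\,G(x',x)=(1-x^2)\,G(x,y). \tag{B1}$$

Since $K$ commutes with $(x,y)\mapsto(-x,-y)$, the even part of $G$ also solves (B1). Normalize it as
$$1+g_1x^2+g_2xy+g_3y^2+g_4x^2y^2 .$$
The coefficients of $y^2$, $x^4y^2$ and $x^4$ give
$$g_3=\kappa^2g_1,\qquad g_4=-\epsilon^2g_3,\qquad g_1=-\mu^2g_4 .$$
Thus $g_1=\kappa^4g_1$. If $g_1=0$, the coefficients of $x^2$ and $x^3y$ give $\mu g_2=-1$ and $(1-\kappa)g_2=0$. So $\kappa^4=1$ in every case.

* If $\kappa=1$, then $b\in\{1,1/3\}$ and $\xi=1$. This is in row 2.
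* If $\kappa=-1$, then $3b^2-3b+1=0$. This is in row 4.
* If $\kappa^2=-1$, we obtain row 9.

In row 9, equation (B1) has the solution
$$G=\epsilon^{-2}+2\kappa+x^2-y^2+2(1+\kappa)\epsilon\,xy+\epsilon^2x^2y^2 .$$

### The case $c=-b$

Here $a=1+b^2$. With $\alpha=2b$ and $\beta=2/b$, substitution gives
$$(x'+x+\alpha)(x+y-\beta)=x^2-1 .$$
The line $L$ goes to $(\infty,\infty)$, so we may write
$$G=x^2y^2+p\,x^2y+q\,xy^2+r\,x^2+t\,y^2+m\,xy+(\text{terms of degree}\le1).$$

Put $\eta=x+y-\beta$. The form is preserved exactly when $\kappa\,\eta^2G(x',x)=(x^2-1)\,G(x,y)$. Comparing powers of $\eta$ gives
$$\begin{aligned}\kappa\,G(-\alpha-x,\,x)&=(x^2-1)(x^2+qx+t),\\ \kappa\,(\partial_1G)(-\alpha-x,\,x)&=(\partial_2G)(x,\,\beta-x),\\ \kappa\,(x^2-1)(x^2+px+r)&=G(x,\,\beta-x).\end{aligned}$$
The coefficients of $x^4$, $x^3$ and $x^2$ in the first and third equations give
$$\kappa=1,\qquad 2q-p=2\alpha,\qquad q-2p=2\beta,\qquad t-r=\alpha^2-\beta^2 .$$
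The coefficient of $x$ in the second gives
$$t-r=\alpha p+\beta q=\tfrac23(\alpha^2-\beta^2).$$
Hence $\alpha^2=\beta^2$, that is, $b^4=1$.

The values $b=\pm i$ lie in row 5. The values $b=\pm1$ give row 10 up to permutation. For $b=1$, the form $dx\wedge dy/G$ is preserved with
$$3G=3x^2y^2-4x^2y+4xy^2+x^2+y^2-8xy+4x-4y+3 .$$
Statement (B) is proved.
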